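\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\AA}{\mathbb A}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bdn}{\mathbf n}
\newcommand{\bde}{\mathbf e}
\newcommand{\bdw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exact weight bounds for terminal and log canonical blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Put $u_1=q$ and $u_{i+1}=u_i(u_i+1)$. For all integers $d,q\ge2$ we show that the smallest weight of a weighted blowup of $\AA^d$ with $\frac1q$-log canonical singularities is at most $2u_{d-1}^2-2u_{d-1}+1$, and that exactly one blowup attains this value.

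For terminal singularities and all sufficiently large $d$ the exact bound is $u_{d-1}^2-u_{d-2}-2$, with $q=1$, again attained only once. This formula also gives the known values $1$ and $32$ in dimensions three and four.
\end{abstract}

\section{Introduction}

Let $\AA^d_\bdn$ be the weighted blowup of $0\in\AA^d$ with primitive weight vector $\bdn=(n_1,\dots,n_d)$, and let $n_{\min}$ be the smallest weight. In 2018 Birkar asked whether $n_{\min}$ is bounded when $\AA^4_\bdn$ is terminal. He conjectured more generally that it is bounded in terms of $d$ and $\eps$ when $\AA^d_\bdn$ is $\eps$-log canonical. Sankaran and Santos~\cite{SS} proved the conjecture, by a compactness argument that gives no value for the bound.

\begin{question}
Let $\ell_{\eps,d}$, respectively $t_d$, be the maximum of $n_{\min}$ over the $\eps$-log canonical, respectively terminal, weighted blowups of $\AA^d$. What are these numbers?
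\end{question}

The answers involve the sequence $u_i=u_i(q)$ defined by
\[
u_1=q,\qquad u_{i+1}=u_i(u_i+1).
\]

\begin{theorem}\label{thm:lc}
Let $d\ge2$ and $q\ge2$ be integers and put $U=u_{d-1}(q)$. Then
\[
\ell_{1/q,d}=2U^2-2U+1.
\]
Up to order, the only weights attaining this value are
\[
n_i=\frac{2U^2(2U-1)}{u_i+1}\quad(i\le d-2),\qquad n_{d-1}=2U^2,\qquad n_d=2U^2-2U+1.
\]
\end{theorem}

The terminal case is harder.

\begin{theorem}\label{thm:term}
Let $d\ge4$ and $q=1$, and put $U=u_{d-1}$ and $v=u_{d-2}$. The blowup with weights
\begin{equation}\label{eq:ext}
\begin{gathered}
n_i=\frac{U(U^2-2)}{u_i+1}\quad(i\le d-3),\qquad n_{d-2}=v(U^2-1)+1,\\
n_{d-1}=U^2+U-1,\qquad n_d=U^2-v-2
\end{gathered}
\end{equation}
is terminal. There is a $d_0$ such that for all $d\ge d_0$
\[
t_d=U^2-v-2,
\]
and up to order \eqref{eq:ext} is the only vector attaining this value.
\end{theorem}

Two nontrivial values of $t_d$ were known. Kawakita~\cite{Ka} showed that $t_3=1$. Sankaran and Santos used the classification of empty $4$-simplices and a computer check to show that $t_4=32$, attained only by $(102,71,41,32)$. Both values agree with our formula, and that vector is the case $d=4$ of~\eqref{eq:ext}. We expect the formula to hold for all $d\ge3$. However, we have not computed $d_0$, and for $5\le d<d_0$ we prove only $U^2-v-2\le t_d\le 2U^2-U$. Similarly, if $1/\eps$ is not an integer we obtain bounds for $\ell_{\eps,d}$ but not its value.

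\medskip

Y.~Chen~\cite{YC} proved Birkar's conjecture for $d\le3$ independently of~\cite{SS}. The closest explicit result in all dimensions is Ambro's theorem on toric contractions~\cite[Theorem~1.1]{Am25}; see also B.~Chen~\cite{BC}. Applied to $\AA^d_\bdn\to\AA^d$ it gives
\[
\ell_{\eps,d}\le\eps^{-2^{d-1}}\prod_{i=1}^d i^{2^{i-1}}.
\]
For example, this yields $\ell_{1/2,3}\le5184$, while the true value is $61$.

Our first tool is Proposition~\ref{prop:proj}, which controls the singularities when the largest weights are deleted. Its use of Minkowski's theorem is modelled on the product-sum inequalities of Averkov~\cite{Av}, developed further in~\cite{AKN,Zo}. The sequence $u_i(q)$ appears in~\cite{Am16}, and our comparison of sums with products follows Soundararajan~\cite{So}. For terminal blowups we prove in addition a rigidity statement: near the maximum, each of the $d-2$ largest weights satisfies one of three explicit linear relations. This reduces Theorem~\ref{thm:term} to a problem in the plane.

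\section{Singularities and linear forms}

Throughout, $d\ge2$ and $n_1\ge\dots\ge n_d$ are positive integers. They need not be coprime unless we speak of $\AA^d_\bdn$. We put
\[
k=d-2,\qquad n_0=-1,\qquad V=n_1+\dots+n_d-1,\qquad p_i=n_i/V.
\]
Given a real $q\ge1$ we write $s_i=u_i+1$, $U=u_{k+1}$ and, if $d\ge3$, $v=u_k$. Thus $U=v(v+1)$ and
\[
u_{j+1}=qs_1\cdots s_j,\qquad \frac1{s_1}+\dots+\frac1{s_j}=\frac1q-\frac1{u_{j+1}}.
\]
The sum of the coordinates of a vector $y$ is $\Sigma y$, and $\|y\|$ is its $\ell^1$-norm. Inequalities between vectors are entrywise, $\one=(1,\dots,1)$, and $\equiv$ denotes congruence modulo~$\ZZ$.

For $0\le j<d$, a vector or linear form of \emph{level $j$} has coordinates indexed by $0,j+1,\dots,d$. Deleting coordinates from $A$ gives a form $A|_l$ of any level $l\ge j$. Put $\bdn^j=(n_0,n_{j+1},\dots,n_d)$ and
\[
G_j=\ZZ^{d-j+1}+\RR\bdn^j=\{y\mid x_i:=y_i+n_iy_0\in\ZZ\text{ for all }i>j\}.
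\]
To \emph{slide} $y$ by $\tau$ is to add $\tau\bdn^j$, which leaves the $x_i$ unchanged. Writing $W(A)=A\cdot\bdn^j$, we have
\begin{equation}\label{eq:form}
A\cdot y=\sum_{i>j}A_ix_i-W(A)y_0 .
\end{equation}
In particular $A\cdot y\equiv-W(A)y_0$ on $G_j$ if $A$ has integer entries.

\begin{definition}
A point $y\in G_j$ is \emph{positive} if $y\ge0$ and $y_0>0$. A form $A$ of level $j$ with entries at least $1$ is \emph{admissible} if $A\cdot y\ge1$ for all positive $y$. It is \emph{strictly admissible} if $A\cdot y>1$ for all positive $y$ with $y_0<1$.
\end{definition}

A positive point has all $x_i\ge1$. If $W(A)\ge0$, the minimum of $A\cdot y$ over the positive points with given $x$ is $\max_i\psi_i(x)$, where
\[
\psi_i(x)=\sum_{h>j}A_hx_h-W(A)\,x_i/n_i .
\]

\begin{lemma}
The blowup $\AA^d_\bdn$ is $\frac1q$-log canonical if and only if the form $q\one$ of level $0$ is admissible. It is terminal if and only if $\one$ is strictly admissible.
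\end{lemma}

\begin{proof}
Take $A=\one$. Then $\psi_i$ equals $1$ at $\bdn$ and at the $\bde_h$ with $h\ne i$, so $\max_i\psi_i$ is the toric log discrepancy function. On the boundary of the orthant it equals $\Sigma x$, which imposes no condition. The only positive point with $y_0\ge1$ and $\Sigma y\le1$ has $x=\bdn$. Now apply the usual toric criteria (see~\cite[Section~2]{SS}).
\end{proof}

We use Minkowski's theorem in the following form. If $r$ linear forms $L_i$ in $r$ variables satisfy $0<|\det|<c_1\cdots c_r$, with all $c_i>0$, then $|L_i|<c_i$ for all $i$ at some nonzero integer point.

\begin{proposition}\label{prop:proj}
Let $A$ be an admissible form of level $j$, equal to an integer form times a real number $\ge1$, with $A_0\le A_dn_d$. Then for $j<l<d$ the form
\[
A|_l\cdot\prod_{i=j+1}^l\frac{W(A)}{n_i}
\]
is admissible.
\end{proposition}

\begin{proof}
Put $\xi_i=n_i/W(A)$ for $j<i\le l$, so that $0<\xi_i\le1$. Suppose that a positive $y'\in G_l$, with integer vector $x'$, has $A|_l\cdot y'<\prod\xi_i$. In variables $z_{j+1},\dots,z_l,m$, put $x=(z,mx')$ and
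\[
L_0=\sum_{h>j}A_hx_h-W(A)my'_0,\qquad L_i=\psi_i(x)\quad(j<i\le l).
\]
Then $L_i-L_0=W(A)my_0'-z_i/\xi_i$ and $L_0+\sum A_i\xi_i(L_i-L_0)=m\,A|_l\cdot y'$. So the determinant has absolute value $A|_l\cdot y'/\prod\xi_i<1$, and at some nonzero integer point all the forms have absolute value less than~$1$.

If $m=0$ then $L_0=0$ by the hypothesis on $A$, so $|z_i|<\xi_i$ and $z=0$. Hence we may assume $m\ge1$. Let $y\in G_j$ have integer vector $x$ and $y_0=\min(my_0',\min_i z_i/n_i)$. Then $y_i\ge0$ for $i>j$, and $A\cdot y=\max(L_0,\max_i L_i)<1$. If $y_0\le0$ then $A\cdot y\ge A_0y_0+A_d(1-n_dy_0)\ge1$. So $y$ is positive, contradicting admissibility.
\end{proof}

The next lemma is classical.

\begin{lemma}\label{lem:maj}
Let $a_1\ge\dots\ge a_m>0$ and $b_1,\dots,b_m>0$.
\begin{enumerate}
\item[(a)] If $a_1\cdots a_j\le b_1\cdots b_j$ for all $j$, then $\Sigma a\le\Sigma b$.
\item[(b)] If $a_1+\dots+a_j\le b_1+\dots+b_j$ for all $j$, with equality for $j=m$, then $\prod a_i\ge\prod b_i$.
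\end{enumerate}
\end{lemma}

\begin{proof}
Summation by parts gives $\sum a_i\log(b_i/a_i)\ge0$ in (a) and $\sum(b_i-a_i)/a_i\le0$ in~(b). Now use $\log t\le t-1$.
\end{proof}

\section{$\eps$-log canonical singularities}

In this section $q\ge1$ is real and the form $q\one$ of level $0$ is admissible.

\subsection{An upper bound}

Put
\[
\xi_i=p_i/q,\qquad \eps_j=\xi_1\cdots\xi_j/q,\qquad R_j=1/q-\xi_1-\dots-\xi_j .
\]
Admissibility says that
\begin{equation}\label{eq:test}
\text{for each $x\in\ZZ_{>0}^d$ there is an $i$ with }\ \xi_i\ge x_i/(q\Sigma x-1).
\end{equation}
By Proposition~\ref{prop:proj} the form $\eps_j^{-1}\one$ of level $j$ is admissible. Taking $x=\one$ at that level gives
\begin{equation}\label{eq:star}
R_j\le(d-j-\eps_j)\,\xi_{j+1}\qquad(0\le j<d).
\end{equation}
The cases $j=d-1$ and $j=k$ yield
\begin{equation}\label{eq:last}
n_d\le\frac1{\eps_k\xi_{d-1}}\le\frac{2-\eps_k}{\eps_kR_k}.
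\end{equation}

\begin{lemma}\label{lem:near}
Suppose that $d\ge3$, $v\ge3$, $n_d>2U(U-1)$, and $\eps_j\le1/u_{j+1}$ for $1\le j\le k$. Write $\eps_k=(1-\eta)/U$. Then
\[
\eta<\frac1{2U-2},\qquad R_k<\frac2{2U-3},\qquad n_d\le2U^2-U.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:maj}(a), with $b=(1/s_1,\dots,1/s_{j-1},u_j\eps_j)$, gives
\begin{equation}\label{eq:R}
R_j\ge1/u_j-u_j\eps_j\ge1/u_{j+1}\qquad(1\le j\le k).
\end{equation}
We claim that $\eps_jR_j^{d-1-j}\ge u_{j+1}^{-(d-j)}$ for $0\le j\le k-1$. Equality holds for $j=0$. Assume the claim for some $j\le k-2$, and put $m=d-1-j\ge3$ and $P=\xi_{j+1}/R_j$.

If $P\ge\frac12$, the sequence $\xi_1,\dots,\xi_{j+1},R_{j+1}$ is non-increasing. Lemma~\ref{lem:maj}(b) gives $\eps_{j+1}R_{j+1}\ge u_{j+2}^{-2}$, and with \eqref{eq:R} this proves the claim for $j+1$. Otherwise $\frac1{m+1}\le P\le\frac12$ by~\eqref{eq:star}. Passing to $j+1$ multiplies the left side of the claim by $P(1-P)^{m-1}$ and the right side by $u_{j+1}/s_{j+1}^m\le2^{-m}$. The first factor is log-concave in $P$. It is at least $2^{-m}$ at both endpoints, since $(2m/(m+1))^m\ge(3/2)^m\ge m$. The claim follows.

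Thus $\eps_{k-1}R_{k-1}^2\ge v^{-3}$. Now put $P=\xi_k/R_{k-1}\ge\frac13$. If $P\le\frac23$ then $\eps_kR_k\ge\frac29v^{-3}$, and \eqref{eq:last} gives $n_d\le9v^3\le2U(U-1)$. So $P>\frac23$. Moreover $R_{k-1}\le\frac35$: for $k=1$ it equals $1/v$, and otherwise $(1+P)R_{k-1}\le R_{k-2}\le1$. Hence $\eps_k\ge v^{-3}$, that is, $\omega:=v(1-\eta)-1\ge1/v$.

By \eqref{eq:R} we have $UR_k\ge1+v\eta$, so \eqref{eq:last} gives
\begin{equation}\label{eq:eta}
2U-2<\frac{n_d}U\le\frac{2U-1+\eta}{(1-\eta)UR_k}\le\frac{2U-1+\eta}{1+\eta\omega}.
\end{equation}
Therefore $(2U-2)\eta\omega<1+\eta$. This first gives $\eta<v/(2U-2-v)\le\frac3{19}$, hence $\omega>1+\eta$, and hence $\eta<1/(2U-2)$. The other two assertions now follow from~\eqref{eq:eta}.
\end{proof}

\begin{proposition}\label{prop:upper}
If $d=2$ or $v\ge3$, then $n_d\le2U^2-U$.
\end{proposition}

\begin{proof}
For $d=2$ this is~\eqref{eq:last}. If $\eps_j\ge1/u_{j+1}$ for some $1\le j\le k$, apply induction to $(n_{j+1},\dots,n_d)$ with $u_{j+1}$ in place of $q$. This does not change $U$, nor $v$ if $j<k$. Otherwise use Lemma~\ref{lem:near}.
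\end{proof}

\subsection{The extremal weights}

From now until the end of the section $q$ is an integer. For $b\in\{2U,2U+1\}$ define $\bdw(b)$ by
\[
w_i=U(2U-1)b/s_i\quad(i\le k),\qquad w_{d-1}=Ub,\qquad w_d=(U-1)b+1.
\]

\begin{lemma}\label{lem:w}
For $\bdn=\bdw(b)$ the form $q\one$ is admissible, and no smaller multiple of $\one$ is.
\end{lemma}

\begin{proof}
Let $\sigma=(s_1,\dots,s_k,2U-1,2U+1)$. We have $qV=U(2U-1)b$, so $\xi_i\ge1/\sigma_i$, with equality for $i<d$. If \eqref{eq:test} failed for $x$, then $\sigma_ix_i\ge q\Sigma x$ for all $i$, which is impossible because $\sum1/\sigma_i>1/q$. Finally, $x^\circ=(2U/s_1,\dots,2U/s_k,1,1)$ has $q\Sigma x^\circ=2U$ and $\max\psi_i(x^\circ)=1$.
\end{proof}

For small cases we need the inequality
\begin{equation}\label{eq:ceil}
\lceil n_1/q\rceil\cdots\lceil n_d/q\rceil\le V^{d-1}.
\end{equation}
Indeed, the integer forms $n_i\Sigma x-Vx_i$ have determinant $\pm V^{d-1}$. If \eqref{eq:ceil} fails, some nonzero integer $x$ has $|n_i\Sigma x-Vx_i|<n_i/q$ for all~$i$. Then $\Sigma x\ne0$, since $n_i\le V$. Taking $\Sigma x\ge1$ we get $x_i>(q\Sigma x-1)\xi_i\ge0$ for all $i$, contrary to~\eqref{eq:test}.

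\begin{lemma}\label{lem:first}
Suppose that $q\ge2$, $d\ge3$, $n_d>2U(U-1)$, and $\eps_j\le1/u_{j+1}$ for $1\le j\le k$. Then $\xi_1=1/s_1$.
\end{lemma}

\begin{proof}
Suppose $\xi_1<1/s_1$, and assume first that $v\ge3$. Put $\theta=1-3/(2U)$ and apply \eqref{eq:test} to $x=x^\circ-\bde_1$. Here $q\Sigma x-1=s_1x_1=2U-q-1\le2U\theta$, so the resulting index $i$ is not~$1$.

If $i>k$, then $\xi_{d-1}\ge1/(2U-3)$. By \eqref{eq:last} and Lemma~\ref{lem:near}, $n_d\le U(2U-3)/(1-\eta)<2U(U-1)$, a contradiction.

If $2\le i\le k$, then $\xi_i\ge1/(\theta s_i)$, so $\eps_{i-1}\le\theta/u_i$. Apply Lemma~\ref{lem:maj}(a) to the sequence $(1/s_l)_{l\le k}$ with term $i-1$ multiplied by $\theta$ and term $i$ divided by~$\theta$. Since $s_i/s_{i-1}\ge\frac73$ and $\theta\ge\frac78$, we get
\[
R_k-\frac1U\ge(1-\theta)\Bigl(\frac1{s_{i-1}}-\frac1{\theta s_i}\Bigr)\ge\frac3{2U(v+1)}\ge\frac3{U(2U-3)}.
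\]
This contradicts Lemma~\ref{lem:near}.

There remains the case $d=3$, $q=2$, where $p_1<\frac23$ and $n_3\ge61$. By~\eqref{eq:ceil}, $p_1p_2\le4/\lceil n_3/2\rceil\le\frac4{31}$. We use \eqref{eq:test}, which now reads $p_i\ge2x_i/(2\Sigma x-1)$.
\begin{itemize}
\item The vectors $(1,1,1)$ and $(3,1,1)$ give $p_1\ge\frac25$ and $p_2\ge\frac29$, so $p_1<\frac35$.
\item By \eqref{eq:star} with $j=1$, $31p_1(1-p_1)\le8-p_1$. This fails on $[\frac37,\frac35]$, so $p_1<\frac37$.
\item The vector $(3,2,2)$ gives $p_2\ge\frac4{13}$, so $p_1<\frac8{19}$. Then $(4,3,3)$ gives $p_2\ge\frac6{19}$. Hence $p_1p_2>\frac18$ and $n_3\le62$.
\item Now $p_1<\frac{26}{63}$ and $p_2<\frac{16}{49}$, while $\frac{20}{49}\cdot\frac{20}{63}>\frac4{31}$. So one of $(10,8,7)$ and $(13,10,9)$ gives $p_3\ge\frac27$.
\end{itemize}
Thus $95(n_3-1)/27\le V\le7n_3/2$, $n_1\ge2V/5$ and $n_2\ge6V/19$. The only solutions are $(85,67,61)$, $(86,68,62)$ and $(87,69,62)$. Each violates \eqref{eq:test} for $x=(14,11,10)$.
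\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
We show by induction on $d$, for all integers $q\ge2$ and without assuming $\bdn$ primitive, that $n_d>2U(U-1)$ implies $\bdn=\bdw(2U)$ or $\bdn=\bdw(2U+1)$.

Let $d=2$ and $b=\lceil n_1/q\rceil$. By \eqref{eq:ceil} and \eqref{eq:star},
\[
(2q-1)b\le n_1+n_2-1,\qquad b\le n_1-n_2+1.
\]
Their sum is $2qb\le2n_1$, so both are equalities: $n_1=qb$ and $n_2=(q-1)b+1$. Proposition~\ref{prop:upper} and the hypothesis leave only $b=2q$ and $b=2q+1$.

Let $d\ge3$. If $\eps_j>1/u_{j+1}$ for some $1\le j\le k$, then induction identifies $(n_{j+1},\dots,n_d)$, and Lemma~\ref{lem:w} gives a contradiction. So Lemma~\ref{lem:first} applies. It gives $\eps_1=1/u_2$ and $n_1=q(n_2+\dots+n_d-1)$, and induction applied to $(n_2,\dots,n_d)$ proves the assertion.

All entries of $\bdw(2U+1)$ are divisible by $q$, whereas the last two entries of $\bdw(2U)$ are coprime. With Lemma~\ref{lem:w} this proves the theorem.
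\end{proof}

\begin{remark}
For $q=1$ the entries of $\bdw(2U+1)$ divide $V$ and have sum $V+1$, so they are coprime. Thus Proposition~\ref{prop:upper} cannot be improved for canonical blowups. The terminal bound is about half as large.
\end{remark}

\section{Terminal singularities}

In this section $q=1$, so the $u_i$ are $1,2,6,42,1806,\dots$.

\subsection{The extremal blowup}

\begin{proposition}\label{prop:example}
For $d\ge4$ the weights \eqref{eq:ext} define a terminal blowup.
\end{proposition}

\begin{proof}
Put $\iota(l)=d-1$ for $l<k$ and $\iota(k)=d$. Direct computation gives
\[
V=s_ln_l+n_{\iota(l)}=Un_{d-1}-1=(v+1)n_{d-1}+v^2n_d-U .
\]
Hence $n_l$ and $n_{d-1}$ are coprime for $l<k$. A common divisor of $n_k$ and $n_d$ divides $n_k-vn_d=U+1$, hence $v+1$, hence~$1$.

Suppose $y\in G_0$ is positive, with $y_0<1$ and $f=\Sigma y\le1$. For $l\le k$ the number $f-s_ly_l-y_{\iota(l)}$ is an integer. It is not $1$, since by coprimality $y_l$ and $y_{\iota(l)}$ cannot both vanish. So $y_l\ge(f-y_{\iota(l)})/s_l$. Summing over $l$ gives
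\[
1\ge f\ge F:=Uy_0+(v+1)y_{d-1}+v^2y_d .
\]
Now $F-Uy_{d-1}-y_0=v^2x_d-(v^2-1)x_{d-1}$ is an integer less than~$1$. With $h=x_{d-1}-x_d$ this says $x_d\le(v^2-1)h$, so $h\ge1$. Since $y_0\le x_d/n_d$ and $V=(U+1)(n_d+v+1)$, formula \eqref{eq:form} gives
\[
F\ge(v+1)\Bigl(h-\frac{(U+1)x_d}{n_d}\Bigr)\ge h\,\frac{n_d+1}{n_d}>1,
\]
a contradiction.
\end{proof}

For the rest of the paper we assume that $\AA^d_\bdn$ is terminal, that $d$ is large, and that
\begin{equation}\label{eq:big}
n_d\ge U^2-v-2 .
\end{equation}
We must show that $\bdn$ is the vector~\eqref{eq:ext}. The letter $C$ denotes positive absolute constants, not always the same. We call the indices $0,d-1,d$ \emph{outer} and the others \emph{inner}.

\subsection{Decay of the weights}

\begin{lemma}\label{lem:limit}
\begin{enumerate}
\item[(a)] If $1\le l\le k$ and the form $Q\one$ of level $l$ is admissible, then $Q>u_{l+1}/2$.
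\item[(b)] For each fixed $i$ we have $p_i\to1/s_i$ as $d\to\infty$, uniformly in $\bdn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $Q\le\theta u_{l+1}$ with $\frac12\le\theta<1$. Apply Proposition~\ref{prop:upper} to $(n_{l+1},\dots,n_d)$ with parameter $\theta u_{l+1}\ge u_l$. Each step of the recursion multiplies the ratio $u_m(\theta u_{l+1})/u_{l+m}$ by at most $(1+\theta)/2$, so
\[
n_d\le2\theta^2\bigl(\tfrac{1+\theta}2\bigr)^{2(k-l)}U^2 .
\]
This proves (a), and shows that $Q\ge(1-o(1))u_{l+1}$ if $l$ is fixed and $d\to\infty$.

By Proposition~\ref{prop:proj} we may take $Q=1/(p_1\cdots p_l)$. Consider any sequence of blowups with $d\to\infty$ along which each $p_i$ converges, say to $p_i^*$. By (a), $p_l\le(2/u_{l+1})^{1/l}$ for $l\le k$. This bound is summable and $p_d\le p_{d-1}\le p_k$, so $\sum p_i^*=1$. Also $p_1^*\cdots p_l^*\le1/(s_1\cdots s_l)$ for every~$l$.

If $i$ is the first index with $p_i^*\ne1/s_i$, then $p_i^*<1/s_i$. In the sequence $(1/s_l)$, multiply term $i$ and divide term $i+1$ by a number slightly less than~$1$. Comparing with this sequence by Lemma~\ref{lem:maj}(a) gives $\sum p_l^*<1$, a contradiction.
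\end{proof}

It is useful to name the conclusion of Proposition~\ref{prop:proj}. Put $W^+(A)=W(A)+A_0$. Call $A$ \emph{integral} if its entries are positive integers and $A_0\le n_d$. The last condition will always be clear, since our forms have $A_0=O(U)$.

\begin{definition}
A form $A$ of level $j\le k$ is \emph{weakly admissible} if $A|_l\cdot\prod_{i=j+1}^lW^+(A)/n_i$ is admissible whenever $j<l<d$.
\end{definition}

Admissible integral forms are weakly admissible, and increasing the entries preserves both properties. At level $k$, the point $(1/n_d,0)\in G_{d-1}$ shows that weak admissibility implies
\begin{equation}\label{eq:levelk}
n_d\le A_0(A_{d-1}+A_d).
\end{equation}

\begin{lemma}\label{lem:step}
Let $A$ be weakly admissible of level $i-1<k$. Put $a=A_i$, $g=W^+(A|_i)/n_i$ and $\theta=(a+g)/\max(1,\sqrt g)$. Then every integral form $A'\ge\theta A|_i$ is weakly admissible. If $g\le a^2$ then $\theta\le a+1$.
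\end{lemma}

\begin{proof}
We have $W^+(A)=(a+g)n_i$. If $g\le1$ then $A'$ is admissible. If $g>1$ then $W^+(A')\ge\sqrt g\,W^+(A)$. Since $\theta\sqrt g=a+g$, each form in the definition of weak admissibility for $A'$ dominates the corresponding form for~$A$. The last assertion follows from $a+g-(a+1)\sqrt g=(\sqrt g-1)(\sqrt g-a)$.
\end{proof}

\begin{lemma}\label{lem:decay}
For $1\le i\le k$ we have $n_{i+1}+\dots+n_d\le\min(3,100/u_i)\,n_i$. Moreover the form $4U\one$ of level $k$ is admissible.
\end{lemma}

\begin{proof}
Put $\rho_i=(n_{i+1}+\dots+n_d)/n_i$. For $i\le4$ the bound holds because $\rho_i\to1/u_i$ by Lemma~\ref{lem:limit}(b).

We first check that $6\cdot\one$ is weakly admissible at level~$2$. If $p_1p_2\ge\frac16$ it is admissible. If $p_1\ge\frac12$ then $2\cdot\one$ is admissible at level $1$, and Lemma~\ref{lem:step} applies. Otherwise put $R=1-p_1-p_2$, which is less than $p_2$. Lemma~\ref{lem:maj} gives $R\ge\frac16$ and $p_1p_2R\ge\frac1{36}$. So $6\prod_{h=3}^l(6R/p_h)\ge1/(p_1\cdots p_l)$ for $l\ge3$, as required.

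Next we show by induction, for $3\le i\le k$, that $u_i\one$ is weakly admissible at level $i-1$ and that $\rho_i\le3$. By Lemma~\ref{lem:step} the two statements for $i$ imply the first for $i+1$. It remains to deduce the second from the first when $i\ge5$. Put $N=n_i+\dots+n_d$. For $r\ge2$ and $l=i+r-1\le k$, Lemma~\ref{lem:limit}(a) gives
\[
u_i^{r+1}(N/n_l)^r\ge u_{i+r}/2\ge u_i^{2^r}/2 ,
\]
so $n_l\le2Nu_i^{-(r-1)/2}$. Hence $n_{i+1}+\dots+n_k\le N/20$ and $N\le3n_i+N/20$, so $\rho_i\le3$. The case $i=k$ also shows that $4v^2\one$ is admissible at level~$k$.

Finally suppose $i\ge5$ and $u_i\rho_i>100$. In Lemma~\ref{lem:step} we then have $\theta\le0.4u_i$, so $\frac12u_{i+1}\one$ is weakly admissible at level~$i$. Repeating the lemma, $\frac12U\one$ is weakly admissible at level $k$. Now \eqref{eq:levelk} contradicts~\eqref{eq:big}.
\end{proof}

\begin{lemma}\label{lem:weighted}
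Let $A$ be a weakly admissible integral form of level $j\ge4$. Suppose that the entries of $\alpha=A/u_{j+1}$ are at most $2$ and the inner ones are at least $\frac14$.
\begin{enumerate}
\item[(a)] If $j<k$, then $(A_{j+1}+1)A|_{j+1}$ is weakly admissible.
\item[(b)] If the inner entries of $\alpha$ are at most $1$, then
\[
n_d\le U^2\alpha_0(\alpha_{d-1}+\alpha_d)\prod_{i=j+1}^k\Bigl(\frac{\alpha_iu_i+1}{u_i+1}\Bigr)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:step} we have $g\le24a\le a^2$, by Lemma~\ref{lem:decay}. This proves~(a). The operation increases the entries and preserves their ratios, so it can be repeated up to level~$k$. In case (b), induction shows that the multiplier used to reach level $i$ is at most $\alpha_iu_i+1$. Now apply~\eqref{eq:levelk}.
\end{proof}

\subsection{Density and linear relations}

\begin{lemma}\label{lem:dense}
Let $j\le k$. For every vector $z\ge0$ of level $j$ there is a positive point $y=z+\delta\in G_j$ with $\delta\ge0$ and $\|\delta\|\le\kappa_j:=C/u_{j+1}$. If $j\le k-2$ we may also require $\|\delta\|-\delta_{j+2}\le C/u_{j+2}$.
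\end{lemma}

\begin{proof}
Let $j=k$. The orthogonal projection of $G_k$ along $\bdn^k$ is a plane lattice, whose dual consists of the $m\in\ZZ^3$ with $m\cdot\bdn^k=0$. Let $m\ne0$ be such a vector with $M=\max|m_i|<n_d$. Then $m_{d-1}m_d<0$, and $x=(|m_d|,|m_{d-1}|)$ comes from a positive point with $\Sigma y\le2M/n_d$. By Lemma~\ref{lem:decay}, $M\ge n_d/(8U)\ge U/9$.

The covering radius of a plane lattice, times the length of a shortest nonzero dual vector, is at most $1$~\cite{Ba}. So $G_k$ has a point within Euclidean distance $9/U$ of $z+(10/U)\one$, which settles this case.

For $j<k$ use descending induction. Choose a point of $G_{j+1}$ for the target $z|_{j+1}+\bde_0/n_{j+1}$. Slide it by $\tau\in[0,1/n_{j+1})$ so that $z_{j+1}+n_{j+1}y_0\in\ZZ$, and put $y_{j+1}=z_{j+1}$. This adds at most $(1+n_{j+2}+\dots+n_d)/n_{j+1}\le200/u_{j+1}$ to the error. If $j\le k-2$, it adds at most $200/u_{j+2}$ outside coordinate $j+2$. Both claims follow, since $\sum_{i>j}1/u_i\le2/u_{j+1}$.
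\end{proof}

We call such a $y$ a point \emph{near} $z$. The next lemma is a version of the familiar fact that a locally small character lifts to a real homomorphism.

\begin{lemma}\label{lem:lift}
Let $c\in\ZZ$, $j\le k$ and $r\ge5\kappa_j$. Suppose that $cy_0$ is within $\frac1{10}$ of an integer for every positive $y\in G_j$ with $\Sigma y\le2r$. Then $c=W(\mu)$ for an integer form $\mu$ of level $j$ with all $|\mu_i|\le2/r$.
\end{lemma}

\begin{proof}
Let $w\in G_j$ have $\|w\|\le r$. Choosing a point near the negative part of $w$, we write $w$ as a difference of two positive points of norm at most $2r$. So $\chi(w)=\exp(-2\pi\mathrm{i}cw_0)$ lies in the sector $|\arg|\le2\pi/5$. Using Haar measure, define
\[
F(z)=\int_{G_j}\max(0,r/4-\|z-w\|)\,\chi(w)\,dw .
\]
This function is continuous and satisfies $F(z+w)=\chi(w)F(z)$. Every $z$ is within $r/5$ of $G_j$. Hence on the ball $\|z\|\le3r/4$ the values of $F$ are nonzero and lie in that sector, and $F$ has no zeros anywhere. It therefore has a continuous argument $2\pi\theta$, with $|\theta|\le\frac15$ on the ball.

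For $w\in G_j$ we have $\theta(z+w)-\theta(z)\equiv-cw_0$, so this difference is independent of $z$. It defines a continuous homomorphism $G_j\to\RR$, which extends to a linear form $\mu$. The congruence shows that $\mu$ has integer entries and $W(\mu)=c$. Let $|\mu_i|$ be maximal and let $w$ be near $(r/2)\bde_i$. Then $|\mu_i|(r/2-r/5)\le|\mu\cdot w|\le\frac25$.
\end{proof}

For $1\le l\le k$ put $c_l=V-s_ln_l$. We shall prove the following statement for $j=k$:
\begin{quote}
$(P_j)$\quad for each $l\le j$ there is an outer index $\iota(l)$ with $c_l=n_{\iota(l)}$.
\end{quote}

\begin{lemma}\label{lem:reduce}
If $(P_j)$ holds, the form $A^{(j)}=u_{j+1}\bigl(\one-\sum_{l\le j}\bde_{\iota(l)}/s_l\bigr)$ of level $j$ is integral and strictly admissible, and $W(A^{(j)})=V$.
\end{lemma}

\begin{proof}
For $j=0$ this is terminality. For $j\ge1$ put $A=A^{(j-1)}|_j$, so that $A^{(j)}=A+u_j(A-\bde_{\iota(j)})$. By induction $W(A)=V-u_jn_j$, so $W(A-\bde_{\iota(j)})=n_j$. Hence a positive $y\in G_j$ extends to a positive point of $G_{j-1}$ by $y_j=(A-\bde_{\iota(j)})\cdot y$. The value of $A^{(j-1)}$ there is $A^{(j)}\cdot y$.
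\end{proof}

\subsection{The first relations}

\begin{lemma}\label{lem:key}
Let $j\le k$ and $\gamma\ge u_{j+1}\max_{l\le j}|c_l|/V$. Let $y\in G_j$ be positive with $y_0<1$. For $l\le j$ choose $\lambda_l\equiv-c_ly_0$ with $\lambda_l\le1-\gamma$; if $c_l=0$ we also allow $\lambda_l=1$. Then
\[
\Sigma y-\sum_{l\le j}\lambda_l/s_l>1/u_{j+1}.
\]
\end{lemma}

\begin{proof}
Suppose not. Sliding $y$ by $\tau$ and adding $\tau c_l$ to each $\lambda_l$ preserves the congruences and increases the left side by $\tau V/u_{j+1}$. So we reach equality for some $\tau\in[0,u_{j+1}/V]$, and then all $\lambda_l\le1$. Put $y_l=(1-\lambda_l)/s_l\ge0$ for $1\le l\le j$. The resulting vector of level $0$ has coordinate sum~$1$. It has $y_0>0$, since otherwise $y_0+y_{d-1}+y_d\ge2$.

It remains to show that each $x_l=y_l+n_ly_0$ is an integer, for this contradicts terminality. We have $s_lx_l\equiv Vy_0$ for $l\le j$, and $x_1+\dots+x_j\equiv Vy_0$ because the coordinate sum is $1$. Multiplying the last congruence by $u_{j+1}$ and using $\sum_{l\le j}u_{j+1}/s_l=u_{j+1}-1$ gives $Vy_0\in\ZZ$. So the numbers $x_l\in\frac1{s_l}\ZZ$ have an integer sum. As the $s_l$ are pairwise coprime, they are all integers.
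\end{proof}

\begin{proposition}\label{prop:early}
For each fixed $j$, statement $(P_j)$ holds if $d$ is large enough.
\end{proposition}

\begin{proof}
Fix $J\ge j+2$, large compared with the absolute constants. By Lemma~\ref{lem:limit}(b), Lemma~\ref{lem:key} applies at levels $J$ and $J-1$ with $\gamma>0$ as small as we please in terms of~$J$.

At level $J$ choose the $\lambda_l$ in $(-\gamma,1-\gamma]$. Then
\begin{equation}\label{eq:small}
-\gamma<\lambda_l<s_l(\Sigma y+\gamma).
\end{equation}
For $l<J$, Lemma~\ref{lem:lift} with $r=1/(25s_l)$ gives an integer form $\nu_l$ with $W(\nu_l)=c_l$ and entries $|\nu_{li}|\le50s_l$.

We claim that $\nu_l\ge0$ and $\nu_l\ne0$. For $y$ near $\bde_i/(200s_l)$ we have $|\nu_l\cdot y|<\frac13$ and $|\lambda_l|<\frac13$. These numbers are congruent, hence equal. So \eqref{eq:small} gives $\nu_{li}>-200s_l(\gamma+50s_l\kappa_J)>-1$, because $s_l^2\le2u_J$. If $\nu_l=0$ then $c_l=0$, and we may take $\lambda_l=1$. This gives $\Sigma y>1/s_l-\gamma$, which is false for $y$ near~$0$.

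Extend the $\nu_l$ by zero to level $J-1$, and put $D=\sum_{l<J}\nu_l/s_l$ and $\alpha=\one-D$. For positive $y\in G_{J-1}$ with $\Sigma y\le1/(100s_{J-1})$ we may take $\lambda_l=\nu_l\cdot y\le\frac12$ in Lemma~\ref{lem:key}, obtaining $\alpha\cdot y>1/u_J$. Taking $y$ near $\bde_i/(200s_{J-1})$ and using $\alpha\le\one$ shows that $\alpha_i\ge-C/u_{J-1}$. It also follows that the integral form with entries $\max(u_J\alpha_i,100s_{J-1})$ is admissible. Its entries are at most $u_J\min(1,\alpha_i+\zeta)$, where $\zeta=C/u_{J-1}$.

Raise the inner entries to $u_J/2$ where necessary and apply Lemma~\ref{lem:weighted}(b). If some inner $D_i$ were at least $\frac12$ we would get $n_d\le2(0.55)^2U^2$, so no raising is needed. Using $t\le e^{t-1}$ in each factor, we obtain
\[
\log\frac{n_d}{U^2}\le1+3\zeta-\Sigma D-0.8\sum_{i\text{ inner}}D_i .
\]
Here $\Sigma D=\sum_{l<J}\|\nu_l\|/s_l$, with each $\|\nu_l\|\ge1$ and $\sum_{l<J}1/s_l=1-1/u_J$. Suppose that for some $l\le J-2$ either $\|\nu_l\|\ge2$ or $\nu_l$ has a nonzero inner entry. Then the right side is at most $4\zeta-0.8/s_l\le-1/(2s_l)$, contradicting~\eqref{eq:big}. So $\nu_l=\bde_{\iota(l)}$ with $\iota(l)$ outer.
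\end{proof}

\subsection{The remaining relations}

\begin{proposition}\label{prop:late}
There is an absolute constant $j_0$ such that $(P_{j-1})$ implies $(P_j)$ whenever $j_0\le j\le k$.
\end{proposition}

\begin{proof}
Write $u=u_j$ and $c=c_j$. In this proof $o(1)$ tends to $0$ as $u\to\infty$, uniformly in $d$ and~$\bdn$. Put $A=A^{(j-1)}|_j$ and $\alpha=A/u$, so that $W(A)=n_j+c$. The inner entries of $\alpha$ equal $1$ and the outer ones have sum $2+1/u$. Hence $\alpha_0(\alpha_{d-1}+\alpha_d)\le(1+\frac1{2u})^2$.

Let $y\in G_j$ be positive with $y_0<1$, put $f=A\cdot y$, and let $h\equiv-n_jy_0$. Then
\begin{align}
f+uh&>1\qquad\text{if }h\ge0,\label{eq:plus}\\
f-(1+c/n_j)h&>1\qquad\text{if }h\le0.\label{eq:minus}
\end{align}
Both follow from strict admissibility of $A^{(j-1)}$. For the first put $y_j=h$. For the second slide by $-h/n_j$ and put $y_j=0$; if this makes $y_0\le0$, the value is at least $2$ by~\eqref{eq:form}.

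\emph{Step 1: a linear relation.} Apply Lemma~\ref{lem:step} to $A^{(j-1)}$. By Lemma~\ref{lem:decay}, $g\le100$. If $g\ge1+\zeta$ for a fixed $\zeta\in(0,1]$, then $\lceil(1-\zeta/4)u\rceil A$ is weakly admissible for large $u$, and Lemma~\ref{lem:weighted}(b) contradicts~\eqref{eq:big}. Since $c/n_j\le g-1$, we have $c/n_j\le\gamma$ for some positive $\gamma=o(1)$.

Given $y$ as above, choose $\lambda\equiv-cy_0$ in $[f,f+1)$. Then \eqref{eq:minus} with $h=f-\lambda$ gives $\lambda>1-\gamma$. So $cy_0$ is within $\max(f,\gamma)$ of an integer. Lemma~\ref{lem:lift} with $r=1/(25u)$ gives an integer form $\mu$ with $W(\mu)=c$ and $|\mu_i|\le50u$. Note that $(A-\mu)\cdot y\equiv-n_jy_0$. The errors in Lemma~\ref{lem:dense} satisfy $A\cdot\delta+|\mu\cdot\delta|\le C_1/u$ for an absolute constant~$C_1$.

Moreover $\mu\ne0$. Otherwise $c=0$, and \eqref{eq:minus} fails for $y$ near $0$ and $h=f-1$.

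\emph{Step 2: a new admissible form.} Let $I=\{i\mid\mu_i>A_i\}$. For $i\in I$ take $y$ near $\bde_i/(4\mu_i)$ and $h=(A-\mu)\cdot y$. Both $f$ and $|h|$ are at most $\frac14+o(1)$, so \eqref{eq:minus} forces $h>0$. Therefore $1/(A_i+1)\le1-A_i/\mu_i\le4C_1/u$. So $A_i\ge2\eta u$ for $i\in I$, where $\eta\in(0,\frac1{10}]$ is a sufficiently small absolute constant.

Put $\tilde\mu_i=\min(\mu_i,\lfloor\eta u\rfloor)\le A_i$ and $A'=A+u(A-\tilde\mu)$. This integral form is admissible. Indeed, let $y$ be positive with $y_0<1$ and let $h=(A-\mu)\cdot y$. If $h\ge0$, use~\eqref{eq:plus}. If $h<0$, then $-h\le50u\sum_{i\in I}y_i$, and \eqref{eq:minus} gives
\[
A'\cdot y\ge f+\eta u^2\sum_{i\in I}y_i\ge f-2h>1.
\]
We write $\alpha'=A'/u_{j+1}=\alpha-\tilde\mu/(u+1)$.

\emph{Step 3: $\mu\ge0$.} Suppose $\mu_i<0$. Take $y=\beta\bde_i+\delta$ near $\beta\bde_i$, where $\beta(A_i-\mu_i)=1-C_1/u$. Then $h=(A-\mu)\cdot y-1$ lies in $[-2C_1/u,0]$, and \eqref{eq:minus} gives $\mu\cdot y>-2C_1\gamma/u$. Hence
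\[
(1-o(1))\frac{|\mu_i|}{u+|\mu_i|}\le\mu\cdot\delta+\frac{o(1)}u .
\]
This has two consequences. First, all negative entries of $\mu$ are bounded, so $\alpha'\le\alpha+o(1)$. Second, $\mu\cdot\delta\ge1/(2u)$. For $\eta$ small enough, Lemma~\ref{lem:dense} then gives an index $l$ with $\mu_l\ge\eta u$, and we can take $l=j+2$ if $j\le k-2$. Thus $\alpha'_l\le\alpha_l-\eta+o(1)$.

If $l$ is inner then $l\le j+2$. Applying Lemma~\ref{lem:weighted}(a) to $A'$ at most twice gives a weakly admissible form of level $l$ bounded by $u_{l+1}((1-\eta)\alpha|_l+o(1))$. Part (b) yields $n_d\le((1-\eta)^2+o(1))U^2$.

If $l$ is outer then $j\ge k-1$. At most one application of (a) gives a form of level $k$ with entry sum at most $(2-\eta+o(1))U$. By \eqref{eq:levelk}, $n_d\le((1-\eta/2)^2+o(1))U^2$. Both bounds contradict~\eqref{eq:big}.

\emph{Step 4: $\mu$ is an outer unit vector.} Now $\alpha'\le\alpha$, so Lemma~\ref{lem:weighted}(b) applies to~$A'$. If $\tilde\mu_i\ge1$ for an inner $i$, the corresponding factor is at most $1-(2-o(1))/u$. If the outer entries of $\tilde\mu$ have sum at least $2$, those of $\alpha'$ have sum at most $2-(1-o(1))/u$. In either case
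\[
n_d\le U^2\bigl(1-(1-o(1))/u\bigr),
\]
which contradicts \eqref{eq:big} because $u\le v$. Hence $\mu=\bde_{\iota(j)}$ with $\iota(j)$ outer, and $c=n_{\iota(j)}$.
\end{proof}

\subsection{The last two weights}

\begin{proof}[Proof of Theorem~\ref{thm:term}]
By Proposition~\ref{prop:example} it suffices to identify $\bdn$ under the assumption~\eqref{eq:big}. Propositions~\ref{prop:early} and~\ref{prop:late} give $(P_k)$. Write $A^{(k)}=(a_0,a,b)$, $m=n_{d-1}$ and $n=n_d$. Then $a_0+a+b=2U+1$. Each of $U-a_0$, $U-a$ and $U-b$ is a sum of distinct numbers $U/s_l$ with $l\le k$, so it is $0$ or at least~$v$. Put
\[
\psi(x)=ax_1+bx_2-Vx_1/m,\qquad \psi'(x)=ax_1+bx_2-Vx_2/n .
\]
Admissibility at $x=(1,1)$ gives $V/m\le a+b-1$. So Proposition~\ref{prop:proj} gives
\[
n\le a_0V/m\le U^2-(U-a_0)^2 .
\]
Hence $a_0=U$, $a+b=U+1$ and $V=am+bn-U$. By strict admissibility, $\max(\psi,\psi')>1$ on $\ZZ_{>0}^2$.

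Put $g=m-n$, $\sigma=Um-V=(b-1)g-n+U$ and $s=\sigma/m$. Since $\psi(1,1)=1+s$, we have $\sigma\ge1$. Thus $b\ne1$, and so $b\ge v+1$. The determinant of $(\psi,\psi')$ is $-D$, where $D=U(U-s)/n\ge1$. Therefore
\begin{equation}\label{eq:sD}
s\le(v+2)/U,\qquad D-1\le(v+2)/n,\qquad m\le2n,
\end{equation}
the last because $bn=(b-1-s)m+U$.

Let $i\ge0$ be the least integer for which $w=(b-i,b-1-i)$ has $\psi(w)\le1$. As $\psi(w)=(b-i)s-i$, we have $i\le bs$, so $w$ has positive entries. Put $e=ig-\sigma$ and $L=iU-ae$. Then
\[
m\psi(w)=-Ui-be,\qquad n\psi'(w)=U^2-L .
\]
Since $\psi'(w)>1$, the integer $E=U^2-L-n$ satisfies
\begin{equation}\label{eq:EL}
E\ge1,\qquad L+E\le v+2 .
\end{equation}

\emph{The case $i=0$.} Here $L=a\sigma$. If $a=1$ then $E=(U-1)(U-g)$, which is incompatible with~\eqref{eq:EL}. So $a\ge v+1$, and \eqref{eq:EL} forces $a=v+1$, $\sigma=1$ and $n=U^2-v-2$. Then $b=v^2$, $m=U^2+U-1$ and $V=Um-1$. As $U-b=v$, we have $\iota(k)=d$ and $\iota(l)=d-1$ for $l<k$. So $\bdn$ is the vector~\eqref{eq:ext}.

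\emph{The case $i\ge1$ is impossible.} From $ae\ge iU-v-1>(i-1)a$ we get $e\ge i$. Minimality of $i$ gives $\psi(w)>-s$, that is, $Ui+be<\sigma=ig-e$. Hence $g>U$ and $e<\sigma/b$.

Put $\beta=\psi'(w)>1$. Since $\psi'(1,1)=(U-ag)/n<0$, there is a largest $N\ge0$ such that $z=(1,1)+Nw$ has $\psi'(z)\le1$. Then $\psi(z)>1$ and $\psi'(z)>1-\beta$. As $z,w$ form a basis of $\ZZ^2$,
\[
D=\psi(z)\beta-\psi(w)\psi'(z)>\beta-s(\beta-1).
\]
By \eqref{eq:sD} this gives $e(\beta-1)<4(v+2)^2/(Ub)<1$.

Write $(m,n)=(U+e)z+(U-f)w$, where $f=U+N(U+e)-g$. Applying $\psi'$, whose value at $(m,n)$ is $U$, gives $f\beta>-e(\beta-1)>-1$. So $f\ge0$, and $N\ge1$ because $g>U$. Put
\[
T=(N+1)(b-1)-U,\qquad Z=T-Ni+1 .
\]
Substituting the definitions, we find
\[
E=(b-1-i)f-(U+e)Z,\qquad m(\psi(z)-1)=L-if-e(Z+N).
\]
Both are positive integers. If $Z\le-1$ they give $L+E>U$, contrary to~\eqref{eq:EL}. So $Z\ge0$, whence $f\ge1$ and $T\ge0$, and
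\[
v+1\ge L\ge2+e(Z+N)\ge T+3 .
\]
In particular $T<v$ and $N<v$.

Let $U/s_l$ be the largest term in the sum representing $b-1=U-a$. Then $b-1<U/u_l$, so $T\ge0$ implies $N+1\ge s_l$. In
\[
T=(N+1-s_l)(b-1)+s_l(b-1-U/s_l)
\]
each summand is $0$ or at least $v$, so both vanish. Thus $s_l=N+1\le v$, so $l<k$ and $b-1=U/s_l\ge2(v+1)$. But now $b-1$ divides $U$ and $a$, and hence divides $L$, although $0<L\le v+1$. This contradiction completes the proof.
\end{proof}

\end{document}
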